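\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lt}{\mathsf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}

\title{Zinbiel algebras and multiple zeta values of level five}
\author{Claude}
\date{Autonomous unpublished manuscript}

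\begin{document}

\maketitle

\section*{Introduction}

Multiple zeta values of level $N$ are obtained by iterated integration,
between $0$ and $1$, of logarithmic forms with poles at $0$, $\infty$ and
the $N$-th roots of unity. Their motivic versions are periods of a category
of mixed Tate motives whose Lie algebra is free, and Deligne and Goncharov
\cite{DG} deduced from this an upper bound for their dimension in each
weight. The bound is attained when this Lie algebra acts faithfully on the
fundamental groupoid. This was proved by Deligne \cite{deligne} for
$N=2,3,4,8$, by Brown \cite{brown} for $N=1$, and by Hirose \cite{hirose}
for all powers of $2$ and of $3$.

Goncharov \cite{goncharov} discovered that the action is not faithful when
$N$ is a prime $p\geq 5$. For $N=5$, the bound in weight $n$ is $3^n$, but
the dimension in weight $2$ is only $8$. To our knowledge, the kernel has
since been studied only in small weight or small depth
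\cite{goncharov, zhao, hirose}.

In another direction, Chapoton \cite{chapoton} has conjectured that the
algebra of motivic multiple zeta values can be identified with a free
zinbiel algebra on two explicit iterated integrals. The attraction of such a
statement is that it gives a basis whose multiplication table is the shuffle
product. He asked for similar descriptions of other algebras of periods,
among them the multiple Landen values \cite{broadhurst}, which belong to the
field $\QQ(\sqrt5)$.

\medskip

This article obtains such a description for the ring $\ZZ[\zeta_5]$, and uses
it to describe the kernel at level $5$ in all weights.

Theorem \ref{basis} states that the effective motivic periods of all mixed
Tate motives over $\ZZ[\zeta_5]$ have a basis made of the iterated
half-shuffles of three explicit convergent integrals, of weights $1$, $1$
and $2$. In particular, every period of level $5$ which is unramified at $5$
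is a combination of multiple zeta values of level $5$.

The failure of faithfulness is therefore a matter of ramification. It is
governed by Goncharov's \emph{diagonal} Lie algebra, made of the elements
whose depth equals their weight. Theorem \ref{ramified} explains, for every
prime $p\geq5$, how the ramified generator $A$ of weight $1$ is attached to
the rest. For $p=5$, the outcome is Theorem \ref{five}: \emph{all relations
follow from the fact that $A$ commutes with the diagonal Lie algebra}. The
generating series of motivic multiple zeta values of level $5$ is
\begin{equation*}
  \frac{1}{1-3x+x(1-x)\,d(x)},
\end{equation*}
where $d(x)$ counts the generators other than $A$ of the diagonal Lie algebra.

We show in Theorem \ref{small} that $d(x)=x+x^4+\cdots$. Goncharov's relation
is thus not the only one: there is a new relation in weight $5$. The first
dimensions are $1,3,8,22,61,168$, and the bound $3^n$ can be replaced by
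$O(2.76^n)$. We expect that $d(x)=x+x^4$, but we have not been able to prove
it. So the dimensions in weight at least $6$ are reduced here to those of the
diagonal Lie algebra, and are not given in closed form.

The proof of Theorem \ref{basis} works modulo a prime, as do those of Deligne
and Brown. It relies on three elements of the absolute Galois group rather
than on the motivic coaction. That a Galois element with non-trivial
cyclotomic character can produce the generators of higher weight is an idea
found in the work of Ihara and Sharifi \cite{ihara, sharifi}. The proof of
Theorem \ref{ramified} imitates the Kurosh subgroup theorem.

\section{Zinbiel algebras}

We use the conventions of \cite{chapoton}; see also \cite{loday}. The span of
non-empty words in an alphabet is a zinbiel algebra for the half-shuffle
\begin{equation*}
  (\theta v)\prec v' = \theta\,(v\sha v'),
\end{equation*}
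where $\theta$ is a letter and $\sha$ is the shuffle product.

Take three letters $\theta_1,\theta_2,\theta_3$, and put
\begin{equation}
  z_\ls=\theta_1,\qquad z_\lb=\theta_2,\qquad z_\lt=\theta_2\theta_3 .
\end{equation}
Let $W$ be the set of words in the symbols $\ls,\lb,\lt$, which are given the
weights $1,1,2$. The weight of $w\in W$ is written $|w|$. Words in $W$ are
counted by the Pell numbers $1,2,5,12,29,\dots$, with generating series
$1/(1-2x-x^2)$. For $w=w_1\dots w_k$ in $W$, let
\begin{equation}
  \K(w)=z_{w_1}\prec(z_{w_2}\prec(\dots\prec z_{w_k})),
\end{equation}
with $\K(\emptyset)=1$. The zinbiel identity implies that
$\K(w)\sha\K(w')=\K(w\sha w')$.

Let $m_1,m_2,m_3$ be letters dual to $\theta_1,\theta_2,\theta_3$. Put
$n_\ls=m_1$, $n_\lb=m_2$, $n_\lt=[m_2,m_3]$, and let $n_w$ be the
concatenation product $n_{w_1}\cdots n_{w_k}$.

\begin{lemma}
  \label{dual}
  For all $w,w'$ in $W$, one has $\langle \K(w),n_{w'}\rangle=\delta_{w,w'}$.
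\end{lemma}
\begin{proof}
  This is clear if one of the words is empty. Otherwise, let $v$ and $v'$ be
  obtained by removing the first symbols of $w$ and $w'$. Write
  $z_{w_1}=\theta_i\theta_3^k$, and let $m_jm_3^l$ be the only word in
  $n_{w'_1}$ that does not start with $m_3$. Here $k,l\in\{0,1\}$. The shuffle
  with $\theta_3$ is adjoint to the derivation $\Delta=\partial/\partial m_3$,
  which kills $n_{v'}$. The pairing is
  $\delta_{i,j}\langle\K(v),\Delta^k(m_3^l)\,n_{v'}\rangle$. It vanishes if
  $k>l$, and also if $k<l$ because no word in $\K(v)$ starts with $\theta_3$.
  If $k=l$, one concludes by induction.
\end{proof}

\section{The motivic Lie algebra at prime level}

The reference for this section is \cite{DG}, especially \S\S4--6. Let
$p\geq5$ be a prime, $\zeta=\exp(2\pi i/p)$ and $X=\Gm\setminus\mu_p$. For
$a\in\ZZ/p$, let $\omega_a=dt/(t-\zeta^a)$.

Let $R$ be the free associative $\QQ$-algebra on letters $e$ and $y_a$, dual
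to $dt/t$ and $\omega_a$, and let $\ff\subset R$ be the free Lie algebra. The
\textbf{weight} of a word is its length, and its \textbf{depth} is its number
of letters $y_a$. Put $Y=\sum_a y_a$. A bar denotes reduction modulo $e$, and
we identify $\bar R$ with the span of the words without $e$. We will often use
that a non-zero element of weight $1$ commutes with no non-zero Lie element of
higher weight.

Let $\fu$ be the graded Lie algebra of the category of mixed Tate motives over
$\ZZ[\zeta,1/p]$. It is free, with $(p-1)/2$ generators in each weight
$k\geq1$. It acts on $R$, seen as the graded space of de Rham paths between
the usual tangential base points at $0$ and $1$. An element of $\fu$ acts by
an operator
\begin{equation}
  \label{action}
  w\mapsto D_\psi w+w\psi,\qquad D_\psi e=0,\quad D_\psi y_b=[\psi_b,y_b].
\end{equation}
Here $\psi\in\ff$ has no term of depth $0$, $D_\psi$ is a derivation, and
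$\psi_b$ is the image of $\psi$ under the \textbf{shift} $y_a\mapsto y_{a+b}$.
Note that $D_\psi$ commutes with the shifts. The commutator of operators
corresponds to the bracket
\begin{equation}
  \label{bracket}
  \{\psi,\varphi\}=D_\psi\varphi-D_\varphi\psi+[\varphi,\psi].
\end{equation}

The elements $\psi$ coming from $\fu$ have the following properties. The first
is \cite[Th.~6.8]{DG}, and the others express the functoriality of the motivic
fundamental groupoid.
\begin{itemize}
\item[(A)] In weight $k$, write the part of depth $1$ of $\psi$ as
  $\sum_a f(a)\ad(e)^{k-1}y_a$. This identifies the part of weight $k$ of
  $\fu/[\fu,\fu]$ with the space of functions $f$ such that
  $f(-a)=(-1)^{k-1}f(a)$ and
  \begin{equation*}
    f(0)=0\ \text{ if }k=1,\qquad f(0)=p^{k-1}\textstyle\sum_a f(a)\ \text{ if }k\geq2.
  \end{equation*}
\item[(B)] Let $\iota$ be the automorphism $e\mapsto-e-Y$, $y_a\mapsto y_{-a}$,
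  induced by $t\mapsto1/t$. By following the path from $0$ to $\infty$
  through $1$, one gets
  \begin{equation*}
    D_\psi Y=[\psi-\iota\psi,\ e+Y].
  \end{equation*}
\item[(C)] The set of these $\psi$ is stable under the involution $\tau$ that
  fixes $e$ and sends $y_a$ to $y_{-a}$. This comes from the automorphism
  $\zeta\mapsto\zeta^{-1}$ of the base field. The involution $\tau$ preserves
  the bracket \eqref{bracket}.
\item[(D)] In weight at least $2$, the element $\psi$ has the same image under
  the substitutions $(e,y_a)\mapsto(pe,y)$ and
  $(e,y_a)\mapsto(e,\delta_{a,0}\,y)$. These are induced by the maps
  $t\mapsto t^p$ and $t\mapsto t$ from $X$ to $\Gm\setminus\{1\}$.
\item[(E)] Let $\rho$ be the Lie morphism from $\bar\ff$ to the derivations of
  $\ff$ for which $\rho(y_a)$ sends $y_a$ to $[y_a,e]$, sends $e$ to $[e,y_a]$
  and kills the other letters. Then, for $h\in\bar\ff$,
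  \begin{equation*}
    [D_\psi,\rho(h)]\equiv\rho(\bar D_\psi h)\quad\text{modulo inner derivations.}
  \end{equation*}
\end{itemize}
To see (E), let $C=\mathbb{A}^1\setminus\mu_p$. Then $X$ is the fibre over $0$
of a projection from $C^2$ minus the diagonal to $C$. The de Rham fundamental
Lie algebra of the total space is $\ff\rtimes_\rho\bar\ff$, and it is motivic
over $\QQ(\zeta)$. A motivic derivation acts on the quotient by $\bar D_\psi$,
and on $\ff$ by $D_\psi$ up to an inner derivation due to the base point.

Let $A\in\fu$ be the element of weight $1$ with $\psi=Y-y_0$. It spans the
orthogonal of the units of $\ZZ[\zeta]$. The quotient $\fu'$ of $\fu$ by the
ideal generated by $A$ is therefore the Lie algebra of mixed Tate motives over
$\ZZ[\zeta]$.

The element $y_0$ is central for \eqref{bracket}, and $D_{y_0}=0$. It will be
convenient to \emph{send $A$ to $Y$} instead of $Y-y_0$, with no change in
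higher weights or for the elements of weight $1$ with $\sum_a f(a)=0$. This
does not alter the kernel of the morphism from $\fu$, nor the properties
(B)--(E). Let $\fg\subset\ff$ be the resulting image of $\fu$.

Let $\partial=\ad(Y)-D_Y$. This derivation kills every $y_a$ and sends $e$ to
$[Y,e]$. One has
\begin{equation}
  \label{withY}
  \{\psi,Y\}=D_\psi Y+\partial\psi .
\end{equation}
By (B), this vanishes when $\psi$ has weight $1$. For $p=5$, this is
Goncharov's relation: the two generators of weight $1$ commute. By (A) and
(C), one can choose the generators of weight $k$ of $\fg$ such that $\tau$
multiplies them by $(-1)^{k-1}$. For $p=5$, it follows that $\tau=-1$ on the
whole part of weight $2$.

\medskip

Let $\gamma$ be the straight path from $0$ to $1$. For a linear combination
$v$ of words in the forms $dt/t$ and $\omega_a$, let $\Pi(v)$ be its motivic
iterated integral along $\gamma$. This is a function on the scheme of
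isomorphisms from the Betti fibre functor to the canonical one, with value
$\langle v,\eta(\gamma)\rangle$ at a point $\eta$. The algebra $\cH$ of
motivic multiple zeta values of level $p$ is the span of all $\Pi(v)$.

We fix a rational point $\eta$ that sends the positive loop of $\Gm$ to
$\exp(e)$, and put $\Phi=\eta(\gamma)$. The only term of depth $0$ in $\Phi$
is $1$.

For a graded Lie algebra $\mathfrak{h}$, let $H_{\mathfrak h}$ be the
generating series of its enveloping algebra $U\mathfrak h$. Then
\begin{equation}
  \label{seriesH}
  \sum_{n\geq0}\dim\cH_n\,x^n=\frac{H_\fg}{1-x}.
\end{equation}
Indeed, the series of all motivic iterated integrals is the Ihara product of
the generic point of the image group by $\Phi$, the latter being rescaled by a
parameter $\lambda$ of weight $1$. The parameter is the motivic $2\pi i$, which
is a rational multiple of $\Pi(\omega_1-\omega_{-1})$. So $\lambda$, and then
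the point of the group, can be recovered polynomially from this series.

\section{A basis of unramified periods}

In this section $p=5$. Let $\cP$ be the algebra of effective motivic periods
of mixed Tate motives over $\ZZ[\zeta]$. It is isomorphic to the polynomial
ring in $2\pi i$ over the graded dual of $U\fu'$. As $\fu'$ is free with one
generator of weight $1$ and two in each higher weight, the generating series
of $\cP$ is
\begin{equation*}
  \frac{1}{1-x}\cdot\frac{1}{1-x-2x^2/(1-x)}=\frac{1}{1-2x-x^2}.
\end{equation*}

Consider the three forms
\begin{align*}
  \theta_1&=\omega_1-2\omega_2+2\omega_3-\omega_4,\\
  \theta_2&=\omega_1-\omega_2-\omega_3+\omega_4,\\
  \theta_3&=\omega_1+2\omega_2-2\omega_3-\omega_4.
\end{align*}
They are regular on $X'=\PP^1\setminus\{\zeta,\zeta^2,\zeta^3,\zeta^4\}$, so
their iterated integrals from $0$ to $1$ converge. The de Rham paths of $X'$
form the quotient $R'$ of $R$ by $e$, $Y$ and $y_0$. The element $A$ acts by
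zero on $R'$, hence these integrals belong to $\cP$.

\begin{thm}
  \label{basis}
  The elements $\Pi(\K(w))$, for $w\in W$, form a basis of $\cP$. Thus
  $\theta_1$, $\theta_2$ and $\theta_2\theta_3$ generate a free zinbiel
  algebra, and after a unit is added, $\Pi$ maps it isomorphically onto the
  commutative algebra $\cP$.
\end{thm}

Let $G$ be the absolute Galois group of $\QQ(\zeta)$. Let $M$ be the completed
$\ZZ_5$-module spanned by the pro-$5$ \'etale paths from $0$ to $1$ in $X'$. It
is filtered by the submodules $M_n$ given by the powers of the augmentation
ideal. The quotient $M_n/M_{n+1}$ is the $n$-th tensor power of
$H_1(X',\ZZ_5)$, a free module. In $H_1(X',\FF_5)$, put
\begin{equation*}
  m_k=\sum_{a=1}^4a^ky_a .
\end{equation*}
Then $m_0=m_4=0$, and $\langle\theta_k,m_l\rangle=-\delta_{k,l}$ for
$1\leq k,l\leq3$. The graded space of $M/5M$ is the free algebra
$\FF_5\langle m_1,m_2,m_3\rangle$, on which $G$ acts trivially.

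If $g-1$ raises the filtration of $M/5M$ by $k$, the operator of degree $k$
that it induces on the graded space will be called its \textbf{symbol} of
degree $k$. Let $L_h$ be the left multiplication by $h$.

\begin{lemma}
  \label{symbols}
  There are elements $g_\ls$, $g_\lb$, $g_\lt$ of $G$ with symbols, of degrees
  $1,1,2$,
  \begin{equation*}
    O_\ls=L_{m_1},\qquad O_\lb=L_{m_2}+\delta,\qquad
    O_\lt=L_{[m_2,m_3]+c[m_1,m_2]},
  \end{equation*}
  where $c\in\FF_5$ and $\delta$ is the derivation such that
  $\delta m_k=-2[m_1,m_{k+1}]$.
\end{lemma}

For $w\in W$, let $v_w=O_{w_1}\cdots O_{w_k}(1)$.

\begin{lemma}
  \label{matrix}
  In each weight, the square matrix $\langle\K(w),v_{w'}\rangle$ is invertible
  over $\FF_5$.
\end{lemma}

These two lemmas are proved in \S\ref{sec:galois} and \S\ref{sec:matrix}.

\begin{proof}[Proof of Theorem \ref{basis}]
  Identify the $5$-adic realization with the Betti realization tensored with
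  $\QQ_5$. For $g\in G$, the composite $\eta\circ g$ is again an isomorphism of
  fibre functors. So if $\Pi(v)=0$, then $\langle v,\eta(\,\cdot\,)\rangle$
  vanishes on the $\ZZ_5[G]$-module $V\subset M$ generated by $\gamma$. In
  particular, the image $V_{<n}$ of $V$ in $M/M_n$ has rank at most
  $\sum_{k<n}\dim\cP_k$. This is the number of words $w$ with $|w|<n$.

  For $w\in W$, let $\gamma_w=(g_{w_1}-1)\cdots(g_{w_k}-1)\gamma\in V$. Modulo
  $5$, this element lies in $M_{|w|}$ and has leading term $v_w$. By Lemma
  \ref{matrix}, the $\gamma_w$ with $|w|<n$ are independent modulo $M_n+5M$.
  They are therefore a basis of a direct summand of $M/M_n$. By the bound on
  the rank, this summand is $V_{<n}$.

  Now let $|w|=n$. The image of $\gamma_w$ in $M/M_n$ is divisible by $5$,
  hence lies in $5V_{<n}$. Subtracting an element of $5V$ from $\gamma_w$, one
  gets an element of $V\cap M_n$ whose class in $M_n/M_{n+1}$ reduces to $v_w$.

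  Suppose that $\Pi(v)=0$, where $v$ is a combination of the $\K(w)$ of weight
  $n$ with coprime integer coefficients. On $M_n$, the form
  $\langle v,\eta(\,\cdot\,)\rangle$ is the pairing of $v$ with the class in
  $M_n/M_{n+1}$. Hence $\langle v,v_w\rangle=0$ in $\FF_5$ for all $w$ of
  weight $n$, which contradicts Lemma \ref{matrix}. The $\Pi(\K(w))$ are thus
  independent, and their number in weight $n$ is $\dim\cP_n$.
\end{proof}

\subsection{Three elements of the Galois group}
\label{sec:galois}

Let us prove Lemma \ref{symbols}, starting with degree $1$.

Let $g\in G$, with Kummer character $\kappa:\QQ(\zeta)^\times\to\FF_5$. Put
$f(0)=0$ and $f(a)=\kappa(1-\zeta^{-a})$ for $a\neq0$. By Kummer theory, and
with the appropriate sign convention for $\kappa$, the element $g$ multiplies
a path from $0$ to $\zeta^b$ by a loop of homology class $\sum_af(a-b)y_a$. It
raises a small loop around $\zeta^b$ to a power congruent to $1$ modulo $5$,
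which has no effect modulo $5$ in degrees less than $5$. The symbol of degree
$1$ of $g$ is therefore the operator \eqref{action}, for
$\psi=\sum_af(a)y_a$.

The elements $\zeta$, $\zeta-\zeta^{-1}$ and $\zeta^2-\zeta^{-2}$ are
independent modulo fifth powers. Indeed, the last two are uniformizers at $5$,
and their ratio is a fundamental unit. As
$1-\zeta^{-a}=\zeta^{-3a}(\zeta^{3a}-\zeta^{-3a})$, the function $f$ can be any
sum of a linear function and of an even function vanishing at $0$.

Choose $g_\ls$ with $f(a)=a$. Then $\psi_b=m_1$ for all $b$, so that
$D_\psi=\ad(m_1)$ and the symbol is $L_{m_1}$.

Choose $g_\lb$ with $f(a)=a^2$. Then $\psi_b=m_2-2b\,m_1$, so that
$D_\psi=\ad(m_2)+\delta$ and the symbol is $L_{m_2}+\delta$.

\medskip

Over $\QQ(\mu_{5^\infty})$, the only classes of $\QQ(\zeta)^\times$ modulo fifth
powers that become trivial are the powers of $\zeta$. So one can choose
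$g=g_\lt$ fixing $\mu_{5^\infty}$, and whose $5$-adic Kummer character takes the
value $1$ on every $1-\zeta^a$ with $a\neq0$. This element acts on mixed Tate
motives through the unipotent part of the motivic Galois group. Write
\begin{equation*}
  \eta g\eta^{-1}=\exp(A+\xi_2+\xi_3+\cdots),
\end{equation*}
with $\xi_k$ of weight $k$ in $\fu\otimes\QQ_5$. As $A$ acts by zero on $R'$, the
operator $g-1$ raises the filtration of $M$ by $2$, and acts on the graded
module as $\xi_2$. Let
\begin{equation*}
  \psi=\sum_a\ep(a)[e,y_a]+\bar\psi
\end{equation*}
be the image of $\xi_2$, where $\ep$ is an odd function with values in $\QQ_5$.

\begin{lemma}
  \label{denominator}
  For $1\leq a\leq4$, one has $\ep(a)\in a/5+\ZZ_5$.
\end{lemma}
\begin{proof}
  We work on $X$, and compute in $R$ modulo words of depth at least $2$ or of
  weight at least $3$. Let $\alpha$ be the loop around $0$. For $0\leq a\leq4$,
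  let $\beta_a$ be the loop around $\zeta^a$ which is reached by turning by an
  angle $2\pi a/5$ near $0$ and then following the path $\zeta^a\gamma$. The
  image of this arc by $\eta$ is $\exp(ae/5)$, as one sees by applying
  $t\mapsto t^5$. The image of $\zeta^a\gamma$ is the shift $\Phi_a$. Therefore
  \begin{equation*}
    \eta(\beta_a)\equiv1+y_a+\tfrac a5[e,y_a],\qquad
    \eta(\alpha\beta_a\alpha^{-1}\beta_a^{-1})\equiv1+[e,y_a].
  \end{equation*}
  One has $g\gamma=h\gamma$, where $h$ is an element of the pro-$5$ fundamental
  group with the same homology class as $\beta_1\beta_2\beta_3\beta_4$. Modulo
  triple commutators, they differ by a product of commutators of the generators
  with exponents in $\ZZ_5$. So the coefficient of $[e,y_a]$ in $\eta(h)$ lies
  in $a/5+\ZZ_5$.

  On the other hand, \eqref{action} gives
  $\eta(h)\Phi\equiv\Phi+(Y-y_0)+\psi$. This coefficient is therefore $\ep(a)$.
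\end{proof}

Let us now compute $\bar\psi$. Because $\tau\psi=-\psi$, one has
\begin{equation*}
  \psi-\iota\psi=2\bar\psi-\sum_a\ep(a)[Y,y_a].
\end{equation*}
Put $\ell=\sum_{a,b}\ep(a-b)\,y_ay_b$, a Lie element which is invariant under
the shifts. The terms containing $e$ in (B) read
$[e,\ell]=[\psi-\iota\psi,e]$, so that $\psi-\iota\psi=-\ell$. Hence every
$\psi_b$ is equal to $-\ell/2$ in $R'$, and $\xi_2$ acts on $R'$ by
$L_{-\ell/2}$.

It remains to reduce $\ell$ modulo $5$. For an integer $d$, the class of
$d^5/5$ modulo $5\ZZ_5$ depends only on $d$ modulo $5$. By Lemma
\ref{denominator}, the difference $\ep(d)-d^5/5$ defines an odd function from
$\FF_5$ to $\FF_5$, which has the shape $c_1d+c_3d^3$. Moreover,
\begin{equation*}
  \frac{(a-b)^5}{5}=\frac{a^5-b^5}{5}-a^4b+2a^3b^2-2a^2b^3+ab^4 .
\end{equation*}
The first term on the right contributes exactly zero to $\ell$, because $Y=0$
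in $R'$. Using $m_0=m_4=0$, one finds
\begin{equation*}
  \ell\equiv-2[m_2,m_3]+3c_3[m_1,m_2]\pmod 5 .
\end{equation*}
This gives the symbol $O_\lt$, and Lemma \ref{symbols} is proved. \qed

\subsection{Words in $\ls$, $\lb$ and $\lt$}
\label{sec:matrix}

Let us prove Lemma \ref{matrix}, by keeping track of the number of letters
$m_1$.

Let $\delta'$ be the derivation that sends $m_1$ to $2[m_2,m_1]$ and kills $m_2$
and $m_3$. Consider the operators
\begin{equation*}
  O'_\ls=L_{n_\ls},\qquad O'_\lb=L_{n_\lb}+\delta',\qquad O'_\lt=L_{n_\lt},
\end{equation*}
and define $v'_w$ from them as $v_w$ was defined. The differences
$O_\lb-O'_\lb$ and $O_\lt-O'_\lt$ add one letter $m_1$. So if $w$ contains $j$
symbols $\ls$, then $v'_w$ has degree $j$ in $m_1$, and all terms of $v_w-v'_w$
have higher degree in $m_1$. Also $\K(w)$ has degree $j$ in $\theta_1$. The
matrix is thus block triangular, and one can replace $v_{w'}$ by $v'_{w'}$.

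The three new operators preserve the sub-algebra $E$ generated by $n_\ls$,
$n_\lb$ and $n_\lt$. By Lemma \ref{dual}, the $n_w$ are a basis of $E$, dual up
to signs to the $\K(w)$. It is therefore enough to show that the span $E'$ of
the $v'_w$ is all of $E$.

The space $E'$ contains $(O'_\lb)^k(1)=m_2^k$ for all $k$. Next,
\begin{equation*}
  [O'_\lb,L_h]=L_{[m_2,h]+\delta'h}.
\end{equation*}
Iterating this formula from $h=m_1$ and from $h=n_\lt$, one sees that $E'$ is
stable under left multiplication by
\begin{equation*}
  3^k\ad(m_2)^k\,m_1\quad\text{and}\quad\ad(m_2)^k\,n_\lt\qquad(k\geq0).
\end{equation*}
By moving the factors $n_\lb=m_2$ to the right, every $n_w$ can be written as a
combination of products of these elements followed by a power of $m_2$. Hence
$E'=E$. \qed

\section{The ramified generator}

In this section, $p\geq5$ is any prime. Let $\fj$ be the ideal of $\fg$
generated by $Y$, and let $\fq=\fg/\fj$. This is a quotient of $\fu'$.

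Let $\fd\subset\fg$ be spanned by the elements of weight $1$ with
$\sum_af(a)=0$, and by the elements of higher weight in which the letter $e$
does not occur. It is a sub-algebra, and $\QQ Y\oplus\fd$ is the diagonal Lie
algebra of \cite{goncharov}.

\begin{thm}
  \label{ramified}
  The centralizer of $Y$ in $\fg$ is $\QQ Y\oplus\fd$, and $\fd$ embeds in
  $\fq$. The ideal $\fj$ is a free Lie algebra, and the action on $Y$ gives an
  isomorphism
  \begin{equation*}
    U\fq/(U\fq)\fd\ \simeq\ \fj/[\fj,\fj].
  \end{equation*}
  Consequently $1/H_\fg=1/H_\fq-x/H_\fd$.
\end{thm}

\begin{proof}
  The first step is to place $\fj$ inside a free Lie algebra.

  \begin{lemma}
    \label{embed}
    The reduction $\varphi\mapsto\bar\varphi$ is injective on $\fj$. For
    $\varphi\in\fj$ and $\psi\in\fg$, one has
    $\bar D_\varphi=\ad(\bar\varphi)$ and
    $\overline{\{\psi,\varphi\}}=\bar D_\psi\bar\varphi$.
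  \end{lemma}
  \begin{proof}
    If $\bar\varphi$ is invariant under the shifts, the two formulas follow from
    \eqref{action} and \eqref{bracket}, and $\bar D_\psi\bar\varphi$ is again
    invariant. Starting from $Y$, this proves the formulas on $\fj$.

    One checks on the letters that $D_Y=\rho(Y)+\ad(e+Y)$. By (E) and the second
    formula, it follows that $D_\varphi\equiv\rho(\bar\varphi)$ modulo inner
    derivations, for all $\varphi\in\fj$.

    Suppose that $\bar\varphi=0$, with $\varphi$ of weight at least $2$. Then
    $D_\varphi=\ad(h)$ for some $h\in\ff$ of the same weight. As $[h,e]=0$, one
    has $h=0$. Then $[\varphi,y_0]=D_\varphi y_0=0$, so $\varphi=0$.
  \end{proof}

  Thus $\fj$ is isomorphic to a Lie sub-algebra $\bar\fj$ of $\bar\ff$, for the
  ordinary bracket. It is free by the theorem of Shirshov and Witt
  \cite[Ch.~2]{reutenauer}.

  \begin{lemma}
    \label{centralizer}
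    For $\psi\in\fg$ of weight $k\geq2$, the following are equivalent:
    \begin{equation*}
      \text{(i) }\ \psi\in\fd,\qquad\text{(ii) }\ \bar D_\psi Y=0,\qquad
      \text{(iii) }\ \{\psi,Y\}=0 .
    \end{equation*}
    They imply that $\tau\psi=\psi$.
  \end{lemma}
  \begin{proof}
    Assume (i). The terms containing $e$ in (B) give $[\psi-\tau\psi,e]=0$. Hence
    $\tau\psi=\psi$, and (B) gives (ii). Next, (ii) implies (iii) by Lemma
    \ref{embed}.

    To go from (iii) to (i), take $e,Y,y_1,\dots,y_{p-1}$ as free generators of
    $R$. Consider a derivation which is $\ad(Y)$ on some of the generators other
    than $Y$, called active, and zero on the remaining ones. We claim that its
    kernel is spanned by the words without active letter. Indeed, fix a sequence
    $l_1,\dots,l_r$ of generators other than $Y$, and encode the word
    $Y^{i_0}l_1Y^{i_1}\cdots l_rY^{i_r}$ by the monomial
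    $s_0^{i_0}\cdots s_r^{i_r}$. The derivation becomes the multiplication by the
    sum of the $s_{j-1}-s_j$ over the active $l_j$. This linear form is not zero
    as soon as one letter is active.

    Now write $\psi=\bar\psi+\chi$. By \eqref{withY}, condition (iii) says that
    $\partial\chi=-D_\psi Y$. The right side is invariant under the shifts. The
    derivation $\partial$ commutes with the shifts, and by the claim it is
    injective on the span of words containing $e$. So $\chi$ is invariant, and
    $D_\psi Y=\bar D_\psi Y+[\chi,Y]$. The terms containing $e$ now give
    $\partial\chi=[Y,\chi]$, that is $D_Y\chi=0$. By the claim again, $\chi$ is a
    polynomial in $e$ and $Y$.

    Both substitutions in (D) kill $\bar\psi$. So (D) reads
    $p^k\chi(e,y)=\chi(e,y)$, and $\chi=0$.
  \end{proof}

  This determines the centralizer of $Y$. By (B), there is a graded linear map
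  $\nu:\fg\to\bar\ff$ such that
  \begin{equation*}
    \bar D_\psi Y=[\nu(\psi),Y].
  \end{equation*}
  It is unique in weight at least $2$. In weight $1$, we take $\nu(Y)=Y$ and
  $\nu=0$ on $\fd$. The kernel of $\nu$ is $\fd$ by Lemma \ref{centralizer}, and
  $\nu(\varphi)=\bar\varphi$ on $\fj$ by Lemma \ref{embed}. In particular
  $\fj\cap\fd=0$.

  The uniqueness also shows that
  \begin{equation*}
    \nu(\{\psi,\varphi\})=\bar D_\psi\nu(\varphi)-\bar D_\varphi\nu(\psi)+[\nu(\varphi),\nu(\psi)],
  \end{equation*}
  because both sides have the same bracket with $Y$. Therefore
  \begin{equation*}
    \psi*w=\bar D_\psi w+w\,\nu(\psi)
  \end{equation*}
  is an action of $\fg$ on $\bar R=U\bar\ff$, by coderivations. It satisfies
  \begin{equation}
    \label{star}
    \psi*(hw)=(\bar D_\psi h)\,w+h\,(\psi*w)\quad\text{and}\quad
    \psi*(wY)=(\psi*w)\,Y,
  \end{equation}
  and an element $\varphi$ of $\fj$ acts by left multiplication by
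  $\bar\varphi$. So $\fq$ acts on the quotient coalgebra
  $Z=\bar R/\bar\fj\bar R$.

  Put $N=U\fq/(U\fq)\fd$. The map $u\mapsto u*1$ induces a morphism of connected
  graded coalgebras from $N$ to $Z$. By the Poincar\'e--Birkhoff--Witt theorem,
  their spaces of primitive elements are $\fg/(\fj+\fd)$ and $\bar\ff/\bar\fj$.
  On these spaces the morphism is induced by $\nu$, and it is injective. As an
  element of least weight in the kernel would be primitive, \emph{the map from
  $N$ to $Z$ is injective}.

  Let us write $u\cdot Y\in\bar\fj$ for the action of $u\in U\fg$ by the
  derivations $\bar D_\psi$. It induces a surjection from $N$ to
  $\bar\fj/[\bar\fj,\bar\fj]$. By \eqref{star}, with $\sum u'\otimes u''$ the
  coproduct of $u$,
  \begin{equation*}
    \sum(u'\cdot Y)\,(u''*1)=u*Y=(u*1)\,Y .
  \end{equation*}
  Let $\pi$ be the linear map that removes the last letter of a word if this
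  letter is $y_0$, and kills the other words. Apply it to this identity. The
  terms where $u''$ has positive weight fall into $\bar\fj\bar R$, so that
  \begin{equation*}
    \pi(u\cdot Y)=u*1\quad\text{in }Z .
  \end{equation*}
  Since $\pi$ sends $[\bar\fj,\bar\fj]$ into $\bar\fj\bar R$, the injection of
  $N$ in $Z$ factors through $\bar\fj/[\bar\fj,\bar\fj]$. The surjection from
  $N$ is thus an isomorphism.

  Finally, the generating series of $N$ is $H_\fq/H_\fd$, and $Y$ has weight
  $1$. Hence
  \begin{equation}
    \label{product}
    H_\fg=H_\fq H_\fj=\frac{H_\fq}{1-xH_\fq/H_\fd},
  \end{equation}
  which is the stated formula.
\end{proof}

\section{Relations at level five}

Let us return to $p=5$.

\begin{thm}
  \label{five}
  The Lie algebra $\fd$ is free. Let $(d_i)$ be homogeneous lifts to $\fu$ of
  free generators of $\fd$, and let $d(x)$ be the series that counts them by
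  weight. The kernel of the action of $\fu$ on the motivic fundamental groupoid
  of $\Gm\setminus\mu_5$ is the ideal generated by the brackets $[A,d_i]$.
  Moreover,
  \begin{equation}
    \label{main}
    \sum_{n\geq0}\dim\cH_n\,x^n=\frac{1}{1-3x+x(1-x)\,d(x)} .
  \end{equation}
\end{thm}

\begin{proof}
  The action of $\fu'$ on $R'$ factors through $\fq$. An element of $\fu'$ that
  acts by zero on $R'$ kills all the periods $\Pi(\K(w))$, hence all of $\cP$ by
  Theorem \ref{basis}, and so it is zero. Therefore $\fq=\fu'$. This Lie algebra
  is free, and so is its sub-algebra $\fd$.

  Let $\tilde\fg$ be the quotient of $\fu$ by the relations $[A,d_i]=0$, and let
  $\tilde\fj$ be the ideal of $\tilde\fg$ generated by $A$. There is a surjection
  from $\tilde\fg$ to $\fg$, which is bijective from $\tilde\fg/\tilde\fj=\fu'$ to
  $\fq$. The $U\fq$-module $\tilde\fj/[\tilde\fj,\tilde\fj]$ is generated by $A$,
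  and $\fd$ kills this generator. By Theorem \ref{ramified}, the Lie algebra
  $\tilde\fj$ thus needs, in each weight, no more generators than the free Lie
  algebra $\fj$ onto which it maps. Hence $\tilde\fj=\fj$ and $\tilde\fg=\fg$.

  Formula \eqref{main} follows from \eqref{seriesH} and Theorem \ref{ramified},
  because $1/H_\fd=1-d(x)$ and $(1-x)/H_\fq=1-2x-x^2$.
\end{proof}

\subsection{A generator of weight $4$}

The part of weight $1$ of $\fd$ is spanned by $B=y_1-y_2-y_3+y_4$. One could
expect that this is all of $\fd$. This is not the case.

\begin{thm}
  \label{small}
  One has $d(x)=x+x^4+O(x^5)$. The dimensions of $\cH$ in weights $0$ to $5$ are
  $1,3,8,22,61,168$. In every weight $n$, the dimension is at most the
  coefficient of $x^n$ in
  \begin{equation}
    \label{bound}
    \frac{1}{1-3x+x^2-x^3+x^5-x^6}.
  \end{equation}
\end{thm}

\begin{proof}
  With our choice of generators of $\fg$, a Lie monomial of length $l$ and weight
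  $k$ has depth at least $l$, and $\tau$ multiplies it by $(-1)^{k-l}$. It
  vanishes if $l=k\geq2$, because $Y$ and $B$ commute. An element of $\fd$ of
  weight $k\geq2$ is fixed by $\tau$ and has no part of depth $1$. By (A), it is a
  combination of monomials with $2\leq l<k$ and $k-l$ even. So $\fd$ vanishes in
  weights $2$ and $3$. In weight $4$, it lies in the span of five brackets: that
  of the two generators of weight $2$, and the four brackets of a generator of
  weight $3$ with a generator of weight $1$.

  Let us find the combinations of these five brackets that vanish in depth $2$.
  Extend the scalars to $\mathbb{C}$, and use the letters
  $\hat y_j=\sum_a\zeta^{ja}y_a$. Encode $\sum_j\hat f(j)\ad(e)^{k-1}\hat y_j$ by
  the function $F(U)=\hat f(j)\,u^{k-1}$ of $U=(u,j)$, and encode products of two
  such elements by functions of $(U_1,U_2)$. For the generators, $F(-U)=F(U)$ by
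  (A). If $\psi$ and $\varphi$ have parts of depth $1$ given by $F$ and $F'$, then
  the part of depth $2$ of $D_\psi\varphi$ is
  $F'(U_1+U_2)\bigl(F(U_1)-F(U_2)\bigr)$. By \eqref{bracket}, that of
  $\{\psi,\varphi\}$ is the opposite of
  \begin{equation}
    \label{three}
    P(U_0,U_1)+P(U_1,U_2)+P(U_2,U_0),\qquad U_0+U_1+U_2=0,
  \end{equation}
  where $P=F\otimes F'-F'\otimes F$. In weight $4$, the functions $P$ have the
  shape
  \begin{equation*}
    P\bigl((u,j),(v,k)\bigr)=h(j,k)\,u^2-h(k,j)\,v^2+\lambda\,\sigma(j,k)\,uv .
  \end{equation*}
  Here $h$ is even in each variable, $\lambda$ is a scalar, and $\sigma$ is the
  antisymmetric function which is odd in each variable and has $\sigma(1,2)=1$.

  Let us call trivial the functions $h(j,k)$ that do not depend on $k$, those
  that are supported on $j=0$, and their sums. By (A), the functions $\hat f$ of
  weight $3$ form a complement of $\delta_{j,0}$ among even functions. Those of
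  weight $1$ form a complement of the constants. So combinations of the five
  brackets correspond bijectively to pairs $(h,\lambda)$, with $h$ taken modulo
  trivial functions.

  Fix $j_0+j_1+j_2=0$, with indices modulo $3$, and put
  $a_i=h(j_i,j_{i+1})-h(j_i,j_{i-1})$. Then \eqref{three} is the quadratic form
  $\sum_ia_iu_i^2+\lambda\sum_i\sigma(j_i,j_{i+1})u_iu_{i+1}$. It vanishes on the
  plane $u_0+u_1+u_2=0$ if and only if
  \begin{equation*}
    a_i+a_{i+1}=\lambda\,\sigma(j_i,j_{i+1})\quad\text{for all }i.
  \end{equation*}
  Up to order, the non-zero triples of sum $0$ in $\ZZ/5$ are $(0,j,-j)$ and
  $(j,j,-2j)$ with $j\neq0$. The conditions become
  \begin{equation*}
    h(j,0)=h(j,j)\quad\text{and}\quad
    h(j,2j)=h(j,j)+\lambda\,\sigma(j,-2j)\qquad(j\neq0).
  \end{equation*}
  For each $\lambda$, they have exactly one solution modulo trivial functions.

  So there is a single combination $r$, up to a scalar, that vanishes in depth
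  $2$, and it can be taken rational. It involves the bracket of the two
  generators of weight $2$. Hence its image in the free Lie algebra $\fq$ is not
  zero.

  Let $r_3$ be the part of depth $3$ of $r$. Since $D_rY$ has depth at least $4$,
  the part of depth $3$ of (B) reads $[r_3+\tau r_3,e]=0$. But $\tau r=r$, so
  $r_3=0$. Thus $r$ spans the part of weight $4$ of $\fd$. This proves the
  statement on $d(x)$, and \eqref{main} gives the dimensions up to weight $5$.

  Finally, $B$ and $r$ are among the free generators of $\fd$. So the generating
  series of $U\fq/(U\fq)\fd$ is bounded, coefficient by coefficient, by
  $(1-x-x^4)H_\fq$. Putting this into \eqref{product} and \eqref{seriesH} gives
  \eqref{bound}.
\end{proof}

\subsection{Remarks and questions}

The vanishing of \eqref{three} is the three-term equation for modular symbols
of weight $4$ and level $5$. The element $r$ is an analogue of the depth $4$
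element of weight $12$ that arises at level $1$ from the first period
polynomial \cite{brown_depth}. What is special at level $5$ is that the weight
of $r$ is also $4$. This puts $r$ on the diagonal, and forces the relation
$[A,r]=0$.

We know of no further generator of $\fd$, and propose the following.

\begin{conjecture}
  The Lie algebra $\fd$ is generated by $B$ and $r$.
\end{conjecture}

By Theorem \ref{five}, this would say that $\fg$ is defined by the two
relations $[A,B]=[A,r]=0$, and that \eqref{bound} is the generating series of
$\cH$. The dimension in weight $6$ would be $463$.

The algebra $\cP$ contains the motivic multiple zeta values of level $1$ and the
multiple Landen values. By Theorem \ref{basis}, both can be expanded in a basis
whose product is the shuffle product of words in $\ls$, $\lb$, $\lt$. Is there a
simple description of these two sub-algebras in this basis?

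For larger primes, Theorem \ref{ramified} reduces the study of $\fg$ to that of
$\fq$ and $\fd$. But when $p\geq11$, the Lie algebra $\fq$ is not free, because
the cusp forms of weight $2$ for $\Gamma_1(p)$ give relations between the
generators of weight $1$ \cite{goncharov}. Does the kernel of the map from
$\fu'$ to $\fq$ have generators in only finitely many weights?

\end{document}
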